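\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Relative Haagerup property without crossed products]{Relative Haagerup property without crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caspers, Klisse, Skalski, Vos and Wasilewski that the relative Haagerup property of an expected inclusion $N\subseteq M$, with $N$ finite, is independent of the conditional expectation and can be witnessed by unital, state-preserving maps. The approximating maps are corrected directly on $M$, by elements of $N'\cap M$ supplied by Sakai's Radon--Nikodym theorem. The argument uses neither crossed products nor the tracial case, and it shows that the finiteness of $N$ is unnecessary.
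\end{abstract}

\keywords{relative Haagerup property, von Neumann algebra, conditional expectation}

\maketitle

\section{Introduction}

The Haagerup property originates in Haagerup's work on free groups \cite{HaaFree} and was formulated for tracial von Neumann algebras by Choda \cite{Choda}. It asks for completely positive approximations of the identity which are compact on $L^2$. Since the definition involves a trace, one has to know how much depends on this choice and how well the maps can be normalized. Jolissaint \cite{Jolissaint} proved that the trace is irrelevant and that the maps can be made unital and trace-preserving. Bannon and Fang \cite{BannonFang} then removed the requirement that the initial maps decrease the trace. The theory was extended to arbitrary von Neumann algebras by Caspers and Skalski \cite{CS-IMRN}, \cite{CS-CMP} and by Okayasu and Tomatsu \cite{OT1}, \cite{OT2}; see also the bimodule approach of \cite{OOT}. In particular, \cite{OT2} contains a proof of the independence of the weight which replaces crossed products by Connes' comparison theory of weights, and the existence of unital, state-preserving approximations is established in \cite{CS-CMP}.

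The relative property for tracial inclusions is due to Boca \cite{Boca} and Popa \cite{Popa}. For a general inclusion $N\subseteq M$ with a faithful normal conditional expectation it was studied by Caspers, Klisse, Skalski, Vos and Wasilewski \cite{CKSVW}. Their main result, \cite[Theorem A]{CKSVW}, settles both questions above when $N$ is finite. Its proof passes to the continuous core by Takesaki duality, then to finite corners of the core, normalizes the maps there using \cite{CS-CMP} and \cite{BannonFang}, and transports them back to $M$.

In this paper we prove that theorem by a direct argument which works for every $N$. All von Neumann algebras are $\sigma$-finite, as in \cite{CKSVW}, and the definitions are recalled in Section \ref{Sect=Def}.

\begin{introtheorem}\label{thm:A}
Let $N\subseteq M$ be a unital inclusion of von Neumann algebras and let $\bE,\bF:M\to N$ be faithful normal conditional expectations. If $(M,N,\bE)$ has the relative Haagerup property, then so does $(M,N,\bF)$. Moreover, the approximating maps for $(M,N,\bF)$ can be chosen unital and $\tau\circ\bF$-preserving for all states $\tau\in N_*$ simultaneously.
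\end{introtheorem}

For finite $N$ this is \cite[Theorem A]{CKSVW}; for general $N$ it appears to be new. We only use the formally weaker hypothesis (rHAP)$^-$, so the equivalence of the two variants of the definition, obtained in \cite[Section 5]{CKSVW} for finite $N$, comes with the same proof. This also gives a quick route to \cite[Theorem B]{CKSVW}.

\begin{introcorollary}\label{cor:B}
Let $\bE:M\to N$ be a faithful normal conditional expectation onto a finite-dimensional subalgebra. Then $(M,N,\bE)$ has the relative Haagerup property if and only if $M$ has the Haagerup property.
\end{introcorollary}

The difficulty in the non-tracial setting is that right multiplication is unbounded on $L^2$, so the usual corrections $b^*\Phi(\,\cdot\,)b$ and $\Phi(h\,\cdot\,h)$ may destroy compactness. The key observation is that Sakai's theorem, applied to $\alpha\leq\alpha+\beta$ with $\beta$ small, gives a positive contraction $h$ close to $1$ with
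\[
(\alpha+\beta)(h\,\cdot\,h)=\alpha.
\]
Thus $h$ absorbs \emph{any} small positive functional. Including in $\beta$ a small multiple of a second state makes right multiplication by $h$ bounded from one $L^2$-space to the other. We use this once on the output of the approximating maps and once on their input. This normalizes the maps and changes the conditional expectation at the same time.

Several ingredients have earlier sources. The order of the corrections (truncate $\Phi(1)$, take convex combinations, cut down the input, add a correction term) follows the tracial arguments of \cite{HaaInj}, \cite{Jolissaint} and \cite{BannonFang}. Contractions close to $1$ are used to produce bounded vectors in \cite[Theorem 1]{OOT}, and central cut-downs are used to improve relative compactness in \cite[Section 2]{Popa}. Lemma \ref{Lem=Pi} is a form of the description of conditional expectations through the relative commutant by Combes and Delaroche \cite{CombesDelaroche}. The correction term in Proposition \ref{Prop=Unital} is that of \cite[Section 3]{CKSVW}, rewritten so that its compactness is evident. No result of these papers is assumed: apart from elementary facts we need only the two classical theorems stated in Section \ref{Sect=Prelim}.

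The plan of the paper is as follows. Sections \ref{Sect=Prelim} and \ref{Sect=Def} fix the notation and the definitions. Section \ref{Sect=Commutant} contains three lemmas on the relative commutant. Theorem \ref{thm:A} is proved in Section \ref{Sect=Main} and Corollary \ref{cor:B} in Section \ref{Sect=FD}.

\section{Preliminaries and notation}\label{Sect=Prelim}

\subsection{General notation}

For a faithful normal state $\chi$ on $M$ we denote by $L^2(M,\chi)$, $\Omega_\chi$, $J_\chi$ and $\sigma^\chi$ the GNS space, the cyclic vector, the modular conjugation and the modular group. Inner products are linear on the left. On bounded subsets of $M$ the strong topology is given by the norm $\|x\Omega_\chi\|$, and multiplication is jointly strongly continuous. For $\alpha\in M_*^+$ and $a\in M$ we put
\[
\alpha_a(x):=\alpha(a^*xa),\qquad x\in M.
\]
The centre of $N$ is $\cZ(N)$, and `bimodular' always means $N$-$N$-bimodular.

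Given a net indexed by $I$, we write $(\eps_i)_{i\in I}$ for a net in $(0,1)$ tending to $0$. Such a net exists after replacing $I$ by $I\times\mathbb{N}$.

\subsection{Two classical theorems}

\begin{thm}[Takesaki; {\cite[Theorem IX.4.2]{Takesaki2}} and its proof]\label{Thm=Takesaki}
Let $\chi$ be a faithful normal state on $M$ and $Q\subseteq M$ a unital von Neumann subalgebra. A $\chi$-preserving normal conditional expectation onto $Q$ exists if and only if $\sigma^\chi$ leaves $Q$ globally invariant. It is then unique, and it is implemented by the orthogonal projection onto $\overline{Q\Omega_\chi}$. This projection commutes with $J_\chi$, and $J_\chi$ and $\sigma^\chi$ restrict to the modular conjugation and the modular group of $\chi|_Q$.
\end{thm}

\begin{thm}[Sakai; {\cite[Theorem 1.24.3]{Sakai}}]\label{Thm=Sakai}
If $\alpha\leq\rho$ are normal positive functionals on a von Neumann algebra $Q$, then $\alpha=\rho_h$ for some $h\in Q$ with $0\leq h\leq1$.
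\end{thm}

\section{Relative Haagerup property}\label{Sect=Def}

From now on we fix a unital inclusion $N\subseteq M$, faithful normal conditional expectations $\bE,\bF:M\to N$ and a faithful normal state $\omega$ on $N$. We set
\[
\varphi:=\omega\circ\bE,\qquad \psi:=\omega\circ\bF,\qquad P:=N'\cap M.
\]
Note that $\cZ(N)\subseteq\cZ(P)$, and that a bimodular map on $M$ sends $P$ into $P$.

\subsection{Definitions}

A linear map $T:M\to M$ is \emph{$(\varphi,\psi)$-bounded} if $x\Omega_\varphi\mapsto T(x)\Omega_\psi$ extends to a bounded operator $T^{(2)}:L^2(M,\varphi)\to L^2(M,\psi)$, its \emph{$L^2$-implementation}. The maps $u\bE(v\,\cdot\,)$ with $u,v\in M$ are of this kind. We call $T$ \emph{$(\varphi,\psi)$-compact} if $T^{(2)}$ exists and lies in the norm-closed linear span of their implementations.

We write \emph{$\varphi$-compact} for $(\varphi,\varphi)$-compact. With $e_N:=\bE^{(2)}$ the Jones projection, this means that
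\[
T^{(2)}\in\cK(M,N,\varphi):=\overline{\operatorname{Span}}^{\,\|\cdot\|}\{ue_Nv\mid u,v\in M\}.
\]
The same terminology applies with $\bF$ and $\psi$ in place of $\bE$ and $\varphi$. The space $\cK(M,N,\varphi)$ is stable under multiplication by $M$ and by $e_N$, because $e_Nue_N=\bE(u)e_N$.

\begin{dfn}[{\cite[Section 3]{CKSVW}}]
The triple $(M,N,\varphi)$ has \emph{property (rHAP)$^-$} if there is a net of normal, completely positive, bimodular, $\varphi$-compact maps $\Phi_i:M\to M$ with $\|(\Phi_i(x)-x)\Omega_\varphi\|\to0$ for all $x\in M$.

It has the \emph{relative Haagerup property}, or \emph{property (rHAP)}, if in addition $\sup_i\|\Phi_i\|<\infty$ and $\varphi\circ\Phi_i\leq\varphi$ for all $i$. In this case $\Phi_i\to\mathrm{id}$ point-strongly.
\end{dfn}

\subsection{Dependence on the state}

Part (1) of the next lemma shows that property (rHAP) does not depend on $\omega$. One therefore attributes it to the triple $(M,N,\bE)$.

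\begin{lem}\label{Lem=Basic}
Let $T:M\to M$ be right $N$-modular.
\begin{enumerate}
\item Whether $T$ is $(\varphi,\psi)$-bounded, or $(\varphi,\psi)$-compact, does not depend on $\omega$. If $T$ is positive and bimodular, then $\psi\circ T\leq\psi$ if and only if $\bF\circ T\leq\bF$.
\item If $T$ is $(\varphi,\psi)$-bounded, then $T^{(2)}J_\varphi nJ_\varphi=J_\psi nJ_\psi T^{(2)}$ for all $n\in N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element $y\in N$ is positive if and only if $\omega(n^*yn)\geq0$ for all $n\in N$. Replacing $x$ by $xn$, we see that $\|T^{(2)}\|\leq C$ is equivalent to
\[
\bF(T(x)^*T(x))\leq C^2\,\bE(x^*x),\qquad x\in M,
\]
which does not involve $\omega$. Apply this to $T$ and to the maps $T-\sum_ju_j\bE(v_j\,\cdot\,)$. For the last assertion replace $x\geq0$ by $n^*xn$.

(2) Both $\sigma^\varphi$ and $\sigma^\psi$ restrict to $\sigma^\omega$ on $N$. So if $n\in N$ is entire for $\sigma^\omega$, then $J_\varphi nJ_\varphi x\Omega_\varphi=x\sigma^\omega_{i/2}(n)^*\Omega_\varphi$, and likewise for $\psi$. This proves the identity for such $n$, and these are $\sigma$-weakly dense in $N$.
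\end{proof}

\section{The relative commutant}\label{Sect=Commutant}

The group $\sigma^\varphi$ preserves $N$, hence also $P$. Let $\Pi:M\to P$ be the $\varphi$-preserving conditional expectation, and call $\alpha\in M_*$ \emph{admissible} if $\alpha\circ\Pi=\alpha$. Admissible functionals form a linear space which is stable under multiplication by elements of $P$ on either side. An equality or inequality between them holds on $M$ as soon as it holds on $P$.

\begin{lem}\label{Lem=Pi}
If $T:M\to N$ is normal, positive and bimodular, then $\omega\circ T$ is admissible. In particular, $\psi$ is admissible.
\end{lem}

\begin{proof}
After scaling, $z:=1-T(1)\in\cZ(N)$ satisfies $z\geq\frac12$. Then $\bG:=T+z\bE$ is a faithful normal conditional expectation onto $N$, and $\chi:=\omega\circ\bG$ satisfies $\varphi\leq2\chi$. Let $\Pi_\chi$ be the $\chi$-preserving conditional expectation onto $P$.

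The operator $V:x\Omega_\chi\mapsto x\Omega_\varphi$ is bounded. By Lemma \ref{Lem=Basic}(2), $V^*V$ commutes with $J_\chi NJ_\chi$ as well as with $M$, so $V^*V=J_\chi yJ_\chi$ for some $y\in P$. Hence
\[
\varphi(x)=\langle x\Omega_\chi,V^*V\Omega_\chi\rangle=\langle x\Omega_\chi,J_\chi y\Omega_\chi\rangle,\qquad x\in M.
\]
By Theorem \ref{Thm=Takesaki} the vector $J_\chi y\Omega_\chi$ lies in $\overline{P\Omega_\chi}$, so $\varphi\circ\Pi_\chi=\varphi$. Uniqueness gives $\Pi_\chi=\Pi$. Thus $\chi$ is admissible, and so is $\omega\circ T=\chi-\varphi(z\,\cdot\,)$.
\end{proof}

\begin{lem}\label{Lem=Absorb}
Let $\alpha,\beta\in M_*^+$ be admissible. There is $h\in P$ with $0\leq h\leq1$ such that
\[
\alpha_h+\beta_h=\alpha\qquad\text{and}\qquad\alpha((1-h)^2)\leq\beta(1).
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{Thm=Sakai} to $\alpha|_P\leq(\alpha+\beta)|_P$. The resulting equality extends to $M$ by admissibility, and $\alpha((1-h)^2)\leq\alpha(1-h^2)=\beta(h^2)\leq\beta(1)$.
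\end{proof}

The last lemma is an Egorov argument in the centre of $N$.

\begin{lem}\label{Lem=Egorov}
Let $h\in P$ satisfy $\varphi_h\leq C\psi$ for some $C>0$, and let $\eps>0$. There is a projection $p\in\cZ(N)$ with $\omega(1-p)\leq\eps$ such that the map $x\mapsto\bE(xhp)$ is $\psi$-compact.
\end{lem}

\begin{proof}
We work in $L^2(M,\psi)$, with $\Omega=\Omega_\psi$ and $e_N=\bF^{(2)}$. The map $T(x):=\bE(xh)$ is bimodular, and $\|T(x)\Omega\|^2\leq\varphi_h(x^*x)\leq C\|x\Omega\|^2$. Put $\zeta:=(T^{(2)})^*\Omega$. Then
\[
\langle x\Omega,\zeta\rangle=\varphi(xh)=\varphi(\Pi(x)h)=\langle\Pi(x)\Omega,\zeta\rangle,\qquad x\in M.
\]
Since $\Pi$ preserves $\psi$, it follows that $\zeta\in\overline{P\Omega}$. Choose $c_m\in P$ with $\|\zeta-c_m\Omega\|\leq2^{-m}$ and set $D_m:=T^{(2)}-e_Nc_m^*$.

The operator $D_m$ implements a bimodular map with values in $N$. So its range lies in $\overline{N\Omega}$, and it commutes with $N$ and, by Lemma \ref{Lem=Basic}(2), with $J_\psi NJ_\psi$. On the standard space $\overline{N\Omega}$ these two algebras are each other's commutants. Therefore $D_mD_m^*=z_me_N$ with $z_m\in\cZ(N)^+$, and
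\[
\omega(z_m)=\|D_m^*\Omega\|^2=\|\zeta-c_m\Omega\|^2\leq4^{-m}.
\]
The spectral projection $q_m:=1_{(2^{-m},\infty)}(z_m)$ thus has $\omega(q_m)\leq2^{-m}$. Take $k$ with $2^{-k}\leq\eps$ and put $p:=1-\bigvee_{m>k}q_m$. Then $\omega(1-p)\leq\eps$, and $\|pD_m\|^2=\|pz_m\|\leq2^{-m}$ for $m>k$. Hence $pT^{(2)}$, which implements $x\mapsto\bE(xhp)$, is the norm limit of the operators $pe_Nc_m^*$.
\end{proof}

\section{Main results}\label{Sect=Main}

We improve the approximating maps in three steps. Let $\cC(\varphi,\psi)$ be the convex set of normal, contractive, completely positive, bimodular maps on $M$ which are $(\varphi,\psi)$-compact, and define $\cC(\psi,\psi)$ accordingly. Convergence of maps is point-strong throughout this section.

\subsection{Contractivity}

The first step modifies the output of the maps.

\begin{prop}\label{Prop=Contractive}
If $(M,N,\varphi)$ has property (rHAP)$^-$, then there is a net $(\Psi_i)$ in $\cC(\varphi,\psi)$ with $\Psi_i\to\mathrm{id}$ and $\|\psi\circ\Psi_i-\psi\|\to0$.
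\end{prop}

\begin{proof}
Let $(\Phi_i)$ witness property (rHAP)$^-$ and set
\[
d_i:=\max(\Phi_i(1),1)^{1/2}\in P,\qquad\Theta_i:=d_i^{-1}\Phi_i(\,\cdot\,)d_i^{-1}.
\]
Then $\Theta_i(1)\leq1$, so $\Theta_i$ is contractive. By functional calculus,
\[
\|(1-d_i^{-1})\Omega_\varphi\|\leq\|(d_i-1)\Omega_\varphi\|\leq\|(\Phi_i(1)-1)\Omega_\varphi\|\to0.
\]
Hence the contractions $d_i^{-1}$ tend to $1$ strongly, and for $x\in M$
\[
\Theta_i(x)\Omega_\varphi=\Theta_i(x)(1-d_i)\Omega_\varphi+d_i^{-1}\Phi_i(x)\Omega_\varphi\to x\Omega_\varphi.
\]
Thus $\Theta_i\to\mathrm{id}$.

Lemma \ref{Lem=Absorb}, with $\alpha=\varphi_{d_i}$ and $\beta=\eps_i\psi$, gives positive contractions $s_i\in P$ with
\[
\eps_i\psi_{s_i}\leq\varphi_{d_i},\qquad\|(1-s_i)d_i\Omega_\varphi\|^2\leq\eps_i.
\]
As $d_i\Omega_\varphi\to\Omega_\varphi$, the second inequality shows that $s_i\to1$ strongly. So the normal, contractive, completely positive, bimodular maps
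\[
\Psi_i:=s_i\Theta_i(\,\cdot\,)s_i=b_i^*\Phi_i(\,\cdot\,)b_i,\qquad b_i:=d_i^{-1}s_i\in P,
\]
converge to the identity. The first inequality gives $\eps_i\psi_{b_i}\leq\varphi$, so $y\mapsto b_i^*yb_i$ is $(\varphi,\psi)$-bounded. Since $b_i$ commutes with $N$,
\[
b_i^*\,u\bE(vx)\,b_i=(b_i^*ub_i)\,\bE(vx),\qquad u,v,x\in M.
\]
Approximating $\Phi_i^{(2)}$ in norm by sums of operators $ue_Nv$, we conclude that $\Psi_i\in\cC(\varphi,\psi)$.

Finally, $\psi\circ\Psi_i\to\psi$ weakly in $M_*$. For a finite set $X\subseteq M$, the convex set
\[
\Big\{\Big(\big((\Psi(x)-x)\Omega_\psi\big)_{x\in X},\ \psi\circ\Psi-\psi\Big)\ \Big|\ \Psi\in\cC(\varphi,\psi)\Big\}\subseteq L^2(M,\psi)^X\oplus M_*
\]
therefore has $0$ in its weak closure. By the Hahn--Banach theorem it has $0$ in its norm closure, which yields the required net.
\end{proof}

\subsection{Independence of the conditional expectation}

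The second step modifies the input.

\begin{prop}\label{Prop=Decreasing}
Let $(\Phi_i)$ be a net in $\cC(\varphi,\psi)$ with $\Phi_i\to\mathrm{id}$ and $\|\psi\circ\Phi_i-\psi\|\to0$. Then there is a net $(\Psi_i)$ in $\cC(\psi,\psi)$ with $\Psi_i\to\mathrm{id}$ and $\psi\circ\Psi_i\leq\psi$.
\end{prop}

\begin{proof}
The functional $\theta_i:=\psi\circ\Phi_i=\omega\circ(\bF\circ\Phi_i)$ is admissible by Lemma \ref{Lem=Pi}. Let $\gamma_i$ be the positive part of $(\theta_i-\psi)|_P$, composed with $\Pi$. Then
\[
\theta_i\leq\psi+\gamma_i,\qquad\gamma_i(1)\leq\|\theta_i-\psi\|\to0.
\]
Lemma \ref{Lem=Absorb}, with $\alpha=\psi$ and $\beta=\gamma_i+\eps_i\varphi$, gives positive contractions $h_i\in P$ such that $h_i\to1$ strongly and
\[
(\theta_i)_{h_i}+\eps_i\varphi_{h_i}\leq\psi.
\]
Let $p_i$ be the projection given by Lemma \ref{Lem=Egorov} for $h_i$ and $\eps_i$, and put $g_i:=h_ip_i\in P$. These positive contractions tend to $1$ strongly. Since $p_i\in\cZ(N)$ we have $\psi_{p_i}\leq\psi$, and so
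\begin{equation}\label{Eqn=Domination}
(\theta_i)_{g_i}+\eps_i\varphi_{g_i}\leq\psi.
\end{equation}
Define $\Psi_i(x):=\Phi_i(g_ixg_i)$. This map is normal, contractive, completely positive and bimodular, and $\psi\circ\Psi_i\leq\psi$ by \eqref{Eqn=Domination}.

Again by \eqref{Eqn=Domination}, the map $x\mapsto g_ixg_i$ is $(\psi,\varphi)$-bounded. To prove that $\Psi_i$ is $\psi$-compact we may therefore replace $\Phi_i$ by a map $u\bE(v\,\cdot\,)$. We then obtain $x\mapsto u\bE((vg_ix)h_ip_i)$, which is $\psi$-compact by the choice of $p_i$.

For $x\in M$ the bounded net $y_i:=g_ixg_i-x$ tends to $0$ strongly. The Kadison--Schwarz inequality gives
\[
\|(\Psi_i(x)-\Phi_i(x))\Omega_\psi\|^2\leq\theta_i(y_i^*y_i)\leq\psi(y_i^*y_i)+4\|x\|^2\|\theta_i-\psi\|\to0.
\]
Hence $\Psi_i\to\mathrm{id}$.
\end{proof}

\subsection{Unitality and state preservation}

The third step adds the missing mass.

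\begin{prop}\label{Prop=Unital}
Let $(\Phi_i)$ be a net in $\cC(\psi,\psi)$ with $\Phi_i\to\mathrm{id}$ and $\psi\circ\Phi_i\leq\psi$. Then there is a net $(\Psi_i)$ in $\cC(\psi,\psi)$ with $\Psi_i\to\mathrm{id}$, $\Psi_i(1)=1$ and $\bF\circ\Psi_i=\bF$.
\end{prop}

\begin{proof}
Replacing $\Phi_i$ by $(1-\eps_i)\Phi_i$, we may assume that $c_i:=1-\Phi_i(1)\in P$ satisfies $\eps_i\leq c_i\leq1$. Then $\bF(c_i)\in\cZ(N)$ is invertible, and $a_i:=c_i\bF(c_i)^{-1}$ is a positive element of $P$ with $\bF(a_i)=1$. Set
\[
R_i:=\bF-\bF\circ\Phi_i,\qquad\Psi_i:=\Phi_i+a_iR_i(\,\cdot\,).
\]
The map $R_i:M\to N$ is normal and bimodular, and it is positive by Lemma \ref{Lem=Basic}(1). It is completely positive, because for $x_j\in M$ and $n_j\in N$
\[
\sum_{j,k}n_j^*R_i(x_j^*x_k)n_k=R_i(y^*y)\geq0,\qquad y:=\sum_kx_kn_k.
\]
As $a_i$ commutes with $N$, the map $\Psi_i$ is normal, completely positive and bimodular. Moreover,
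\[
\Psi_i(1)=\Phi_i(1)+a_i\bF(c_i)=1,\qquad\bF\circ\Psi_i=\bF\circ\Phi_i+R_i=\bF,
\]
and with $e_N=\bF^{(2)}$ we have
\[
\Psi_i^{(2)}=\Phi_i^{(2)}+a_ie_N-a_ie_N\Phi_i^{(2)}\in\cK(M,N,\psi).
\]
Finally, if $0\leq x\leq1$ then $0\leq a_iR_i(x)\leq c_i\leq1$, so $\|a_iR_i(x)\Omega_\psi\|^2\leq\psi(c_i)\to0$. Hence $\Psi_i\to\mathrm{id}$.
\end{proof}

We can now state the main result, which contains Theorem \ref{thm:A}.

\begin{thm}\label{Thm=Main}
For a unital expected inclusion $N\subseteq M$ the following are equivalent:
\begin{enumerate}
\item $(M,N,\omega\circ\bE)$ has property (rHAP)$^-$ for some faithful normal conditional expectation $\bE:M\to N$ and some faithful normal state $\omega$ on $N$;
\item $(M,N,\bF)$ has property (rHAP) for every faithful normal conditional expectation $\bF:M\to N$;
\item for every such $\bF$, property (rHAP) of $(M,N,\bF)$ holds and is witnessed by unital maps $\Psi_i$ with $\bF\circ\Psi_i=\bF$.
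\end{enumerate}
The maps in (3) preserve $\tau\circ\bF$ for every state $\tau\in N_*$, and they witness property (rHAP) of $(M,N,\tau\circ\bF)$ for every faithful $\tau$.
\end{thm}

\begin{proof}
The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) are trivial. For (1) $\Rightarrow$ (3) apply Propositions \ref{Prop=Contractive}, \ref{Prop=Decreasing} and \ref{Prop=Unital} in turn. The last assertion follows from $\bF\circ\Psi_i=\bF$ and Lemma \ref{Lem=Basic}(1).
\end{proof}

\section{Finite-dimensional subalgebras}\label{Sect=FD}

The Haagerup property of $M$ is property (rHAP) of the inclusion $\mathbb{C}1\subseteq M$. By Theorem \ref{Thm=Main} it can be tested on any faithful normal state. We use the matrix unit formula of \cite[Section 7]{CKSVW}. Since property (rHAP)$^-$ suffices, we need neither pass to a corner nor normalize the maps.

\begin{proof}[Proof of Corollary \ref{cor:B}]
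Take $\omega$ to be a trace. As $e_N$ has finite rank, $\cK(M,N,\varphi)$ consists of compact operators. So property (rHAP) of $(M,N,\varphi)$ implies that of $(M,\mathbb{C}1,\varphi)$.

Conversely, let $(e^k_{jl})$ be a system of matrix units for $N$, and let $(v_r)$ enumerate the elements $e^k_{j1}$. Then $\sum_rv_rv_r^*=1$, and
\begin{equation}\label{Eqn=Units}
\sum_rnv_r\otimes v_r^*=\sum_rv_r\otimes v_r^*n,\qquad n\in N.
\end{equation}
For a linear map $\Phi$ on $M$ put $\widetilde\Phi(x):=\sum_{r,s}v_r\Phi(v_r^*xv_s)v_s^*$. By \eqref{Eqn=Units} this map is bimodular, and it is normal and completely positive if $\Phi$ is. Right multiplication by elements of $N$ is bounded on $L^2(M,\varphi)$, so $\Phi^{(2)}\mapsto\widetilde\Phi^{(2)}$ is norm continuous. For a rank one map $\Phi=a\varphi(b\,\cdot\,)$, equation \eqref{Eqn=Units} gives
\[
\widetilde\Phi(x)=\sum_rv_ra\,w\,\bE(bv_r^*x),\qquad w:=\sum_s\omega(v_s)v_s^*.
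\]
Hence $\widetilde\Phi^{(2)}\in\cK(M,N,\varphi)$ whenever $\Phi^{(2)}$ is a compact operator.

If $(\Phi_i)$ witnesses the Haagerup property of $M$ with respect to $\varphi$, then $\widetilde\Phi_i(x)\to\sum_{r,s}v_rv_r^*xv_sv_s^*=x$ strongly for all $x\in M$. So $(M,N,\varphi)$ has property (rHAP)$^-$, and Theorem \ref{Thm=Main} applies.
\end{proof}

\end{document}
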